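# Cycles for asymptotic solutions and the Cauchy determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Kazarnovski-Krol's integral formula for the asymptotic solutions of the Heckman–Opdam system of type $A_n$. Up to elementary factors, the integrand is a power of a product of Cauchy determinants. The differential equation then follows from the wave equation and the chain rule, and the leading coefficient from one beta integral.

## 0. Introduction

Kazarnovski-Krol [8] attached to each permutation $w$ a cycle $\Delta_w$ and a multivalued form $\omega_w$. His main result (Theorems 6.1 and 6.3 of [8]) says that $\int_{\Delta_w}\omega_w$ is an asymptotic solution of the hypergeometric system, with an explicit leading coefficient. We reprove this result in full.

The proof rests on one observation. The factor that links two adjacent rows of integration variables is a power of a Cauchy determinant, and this determinant satisfies a wave equation term by term.

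We first fix the setting.

### 0.1. Notation

Let $(\cdot,\cdot)$ be the standard bilinear form on $\mathbb C^{n+1}$, and let $k\in\mathbb C$. Put
$$
R_+=\{e_i-e_j:\ i<j\},\qquad d=|R_+|=\tfrac{n(n+1)}2,\qquad \delta=\tfrac12\sum_{\alpha\in R_+}\alpha,\qquad \rho=k\delta .
$$
Let $Q_+$ be the set of nonnegative integer combinations of $R_+$. For $w\in S_{n+1}$, write $l(w)$ for the number of inversions and $w\lambda=(\lambda_{w(1)},\dots,\lambda_{w(n+1)})$. The imaginary unit is $\mathrm i$.

We put $z_i=e^{u_i}$, $\partial_i=\partial/\partial u_i$, $z^\nu=e^{(\nu,u)}$, and work in the zone
$$
U=\{u\in\mathbb C^{n+1}:\ |z_1|<\dots<|z_{n+1}|\}.
$$

### 0.2. The hypergeometric system

Consider the operator
$$
L=\sum_i\partial_i^2-k\sum_{i<j}\frac{z_j+z_i}{z_j-z_i}\,(\partial_i-\partial_j).
$$
Let $\mathcal A$ be the algebra of $S_{n+1}$-invariant differential operators that commute with $L$ and whose coefficients are polynomials in the functions $(1-z_i/z_j)^{-1}$. In $U$, each $P\in\mathcal A$ expands as $\sum_{\mu\in Q_+}z^\mu p_\mu(\partial)$. Put $\gamma(P)(\lambda)=p_0(\lambda+\rho)$. For $\sum\lambda_i=0$, the hypergeometric system is
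$$
P\phi=\gamma(P)(\lambda)\,\phi,\qquad P\in\mathcal A. \tag{1}
$$
We use two basic facts from [7]: the polynomial $\gamma(P)$ is symmetric, and the solutions of (1) on $U$ form a space of dimension $(n+1)!$. They enter only in the last step, 4.9.

### 0.3. Asymptotic solutions

We say that a function on $U$ has *exponent* $\nu$ and *leading coefficient* $a$ if it equals
$$
z^\nu\,h(z_1/z_2,\dots,z_n/z_{n+1}),
$$
where $h$ is holomorphic in the unit polydisc and $h(0)=a$. The value $a=0$ is allowed. An *asymptotic solution* is a solution of (1) with exponent $w\lambda+\rho$.

### 0.4. Earlier work

In [8] a second order operator is carried from row to row by integration by parts. This uses a summation identity for fractions and two lemmas on the Vandermonde determinant. The eigenvalue is found afterwards from the asymptotics, for which an induction on the rows is indicated. We keep the induction on the rows.

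The same integrand, or its image under $k\mapsto1-k$, occurs with other cycles in [1, 2, 4, 6, 11]. Two of these representations were recently identified in [3], by means of an integral identity of Rains.

The scheme "kernel identity, then integration by parts" is standard. The works closest to ours in this respect are those of Felder–Veselov [4] and Hallnäs–Ruijsenaars [6]. The kernel identity itself (Lemma 4.7) is also known: it is a case of Sen's identity [13], as explained by Langmann [10]. The direct proof in [10] differentiates the product, separates two-body from three-body terms, and reduces the latter by an addition formula. For a recent verification by calculation, see [9, Appendix B]. Lemma 4.6 goes back to Sutherland [14], and it is classical that the ground state and the kernel are determinants at the free value of the coupling.

What I have not seen elsewhere is the derivation of the kernel identity for general $k$ from the Cauchy determinant by the chain rule (Lemma 4.5). It removes the calculation from the proof. No three-body terms appear, no sums are evaluated, and the potential is never written out. The same lemma replaces the two Vandermonde lemmas of [8], and the eigenvalue comes out with the equation.

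### 0.5. Plan of the paper

Sections 1–3 recall the diagrams, the cycles and the form. Section 4 contains the theorems and their proofs.

## 1. Diagrams

**Definition 1.1.** Let $w\in S_{n+1}$. For $j=1,\dots,n+1$, form row $j$ by keeping the $j$ largest letters of the word $w(1)\dots w(n+1)$, in their order. Denote the $i$th place of row $j$ by $(i,j)$. In each row, mark the place of the smallest letter. For $j\le n$, draw an arrow from $(i,j)$ to the place $\operatorname{tar}(i,j)$ of the same letter in row $j+1$.

This is the diagram of $w$ in the sense of [8]. The arrows map row $j$ onto the unmarked places of row $j+1$, preserving order.

**Remark 1.2.** The top row is marked at $m=w^{-1}(1)$. Removing this row leaves the diagram of $w'\in S_n$, whose word is obtained by deleting the letter $1$ and lowering the other letters by one. The letter $1$ takes part in $m-1$ inversions, so $l(w)=l(w')+m-1$.

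## 2. The cycles $\Delta_w$

**Definition 2.1.** Fix $u\in U$ and put $t_{i,n+1}=z_i$, $\log t_{i,n+1}=u_i$. The cycle $\Delta_w$ is parametrized and oriented by
$$
t_{ij}=s_{ij}\,t_{\operatorname{tar}(i,j)},\qquad s_{ij}=e^{2\pi\mathrm i\tau_{ij}},\qquad 0\le\tau_{ij}\le1\qquad(1\le i\le j\le n).
$$
On it we take $\log t_{ij}=2\pi\mathrm i\tau_{ij}+\log t_{\operatorname{tar}(i,j)}$.

Moduli are constant along arrows. Hence they increase strictly along each row, and variables in adjacent rows have equal moduli only when an arrow joins them.

## 3. The form $\omega_w$

Take two variables in the same row or in adjacent rows. Call $p$ the one of larger modulus, or the target if an arrow joins them, and call $q$ the other. Put
$$
[p,q]^a=[q,p]^a=p^a(1-q/p)^a,
$$
with the principal branch of the last factor.

**Definition 3.1.** For $\lambda\in\mathbb C^{n+1}$, let
$$
\begin{aligned}
\omega_w={}&\prod_{i=1}^{n+1}z_i^{\lambda_1+kn/2}\prod_{i<r}[z_i,z_r]^{1-2k}\\
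&\times\prod_{j=1}^n\Big\{\prod_i t_{ij}^{\lambda_{n-j+2}-\lambda_{n-j+1}-k}\prod_{i<r}[t_{ij},t_{rj}]^{2-2k}\prod_{i,r}[t_{ij},t_{r,j+1}]^{k-1}\Big\}\,dt_{11}\,dt_{12}\cdots dt_{nn},
\end{aligned}
$$
and put $\phi_w=\int_{\Delta_w}\omega_w$.

**Remark 3.2.** These branches express the phase convention of [8]: for positive $z$ and real parameters, all factors are positive when the $s_{ij}$ are real and just below $1$. In [8] the loops $s_{ij}$ are pushed slightly inside the unit circle, with their ends fixed. This does not change the integral, by Cauchy's theorem. Indeed, the integrand is a product of powers of the $s_{ij}$, the factors $(1-s_{ij})^{k-1}$, and a function holomorphic near the torus.

**Remark 3.3.** In the coordinates $\tau$, the integrand is $\prod(\tau_{ij}(1-\tau_{ij}))^{k-1}$ times a function that is smooth on the closed cube and holomorphic in $(u,\lambda,k)$. So the integral converges for $\operatorname{Re}k>0$. By the usual regularization of powers [5, Ch. I, §3], $\Gamma(k)^{-d}\phi_w$ extends holomorphically to all $k$. This defines $\phi_w$ for $k\ne0,-1,-2,\dots$, which we assume from now on.

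## 4. Main theorems

**Theorem 4.1.** *The function $\phi_w$ has exponent $w\lambda+\rho$ and leading coefficient*
$$
a(w)=\big(2\pi\mathrm i\,\Gamma(k)\big)^d\,e^{-2\pi\mathrm i(\lambda,\delta)}\,e^{-\pi\mathrm i(k-1)l(w)}\prod_{\alpha\in R_+}\frac1{\Gamma(1+(w\lambda,\alpha))\,\Gamma(k-(w\lambda,\alpha))}.
$$

This is the constant of [8], because $\Gamma(y)\sin\pi y=\pi/\Gamma(1-y)$.

**Theorem 4.2.** *The function $\phi_w$ satisfies*
$$
L\phi_w=\big((\lambda,\lambda)-(\rho,\rho)\big)\phi_w. \tag{2}
$$
*If $\sum\lambda_i=0$, it satisfies the whole system (1). If moreover $(\lambda,\alpha)\notin\mathbb Z$ and $k+(\lambda,\alpha)\ne0,-1,-2,\dots$ for all $\alpha\in\pm R_+$, then the $\phi_w$, $w\in S_{n+1}$, form a basis of the solutions.*

Equation (2) is holomorphic in $k$. So is Theorem 4.1, which says that $z^{-w\lambda-\rho}\phi_w$ is a single-valued function of the ratios $z_i/z_{i+1}$ and prescribes some of its Laurent coefficients. By Remark 3.3, it suffices to prove these two statements for $\operatorname{Re}k>3$. We assume this in 4.3–4.8.

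### 4.3. Removing the top row

Put
$$
D=\prod_i z_i^{-n/2}\prod_{i<j}[z_i,z_j]=z^{-\delta}\prod_{i<j}(1-z_i/z_j),\qquad \psi_w=D^k\phi_w .
$$
For $n=0$ we have $\psi_w=z_1^{\lambda_1}$, which starts both inductions below.

For $n\ge1$, let $m$ and $w'$ be as in Remark 1.2. Let $\psi'$ be the function $\psi_{w'}$ for the parameter $(\lambda_2,\dots,\lambda_{n+1})$. Label the variables of row $n$ by their targets:
$$
t_i=e^{v_i}=s_iz_i,\qquad i\ne m.
$$
Products involving $t$ or $s$ will omit the index $m$. Define
$$
C=\prod_i t_i\cdot\frac{\prod_{i<j}[z_i,z_j]\ \prod_{i<j}[t_i,t_j]}{\prod_{i,j}[z_i,t_j]},\qquad
K=\Big(\frac{\prod z_i}{\prod t_i}\Big)^{\lambda_1}C^{1-k},
$$
taking powers factor by factor. Then
$$
\psi_w(u)=\int K(u,v)\,\psi'(v)\,dv, \tag{3}
$$
where each $v_i$ runs along the segment from $u_i$ to $u_i+2\pi\mathrm i$.

To check (3), note that $\psi'$ has the factor $\prod t_i^{\lambda_2}\prod[t_i,t_j]^{1-k}$ in front of its integral, and that $dv_i=dt_i/t_i$. So on the right $t_i$ has the power $\lambda_2-\lambda_1-k$ and $[t_i,t_j]$ has the power $2-2k$, as in Definition 3.1. The remaining factors agree as they stand.

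### 4.4. Proof of Theorem 4.1

The function $D^{-k}$ has exponent $\rho$ and leading coefficient $1$. So we must show that $\psi_w$ has exponent $\nu=w\lambda$ and leading coefficient $a(w)$. We have $\nu_m=\lambda_1$. By induction, $\psi'=\prod t_i^{\nu_i}\cdot h'$, where $h'$ is holomorphic in the ratios of consecutive $t_i$ and $h'(0)=a(w')$.

Write each bracket in $C$ as $p(1-q/p)$ and collect the monomials $p$.

- A pair $i<j$ not containing $m$ gives $z_jt_j/(t_jz_j)=1$.
- A pair $\{i,m\}$ gives $z_m/z_m=1$ if $i<m$, and $z_i/t_i=s_i^{-1}$ if $i>m$.
- The remaining factors are $t_i/[z_i,t_i]=s_i/(1-s_i)$.

Therefore
$$
K\psi'=z^\nu\prod_i s_i^{b_i}(1-s_i)^{k-1}\cdot Gh',\qquad
b_i=\begin{cases}\nu_i-\nu_m+1-k,& i<m,\\ \nu_i-\nu_m,& i>m,\end{cases}
$$
where $G$ is a product of powers of factors $1-q/p$ with $|q|<|p|$.

Each of these $q/p$, and each argument of $h'$, is some $z_i/z_j$ with $i<j$, multiplied by a Laurent monomial in $s$. Hence $Gh'$ is continuous in $s$ on the torus and holomorphic in $(z_1/z_2,\dots,z_n/z_{n+1})$ in the unit polydisc. At the origin it equals $a(w')$. By (3), $\psi_w$ has exponent $\nu$ and leading coefficient $a(w')\prod_{i\ne m}B(b_i)$, where
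$$
B(b)=\oint s^{b-1}(1-s)^{k-1}ds=(e^{2\pi\mathrm ib}-1)\frac{\Gamma(b)\Gamma(k)}{\Gamma(b+k)}=\frac{2\pi\mathrm i\,\Gamma(k)\,e^{\pi\mathrm ib}}{\Gamma(1-b)\,\Gamma(b+k)} .
$$
Here the loop starts at $1$ with $\arg s=0$. For $\operatorname{Re}b>0$ it is evaluated by collapsing it onto $[0,1]$, and both sides are entire in $b$.

Let $\alpha$ be the positive root $\pm(e_i-e_m)$. In both cases $i<m$ and $i>m$, the last denominator in the formula for $B(b_i)$ is $\Gamma(1+(\nu,\alpha))\,\Gamma(k-(\nu,\alpha))$. The other positive roots are accounted for in $a(w')$. Finally,
$$
\sum_i b_i=\sum_{r>1}(\lambda_r-\lambda_1)-(k-1)(m-1).
$$
Since $-2(\lambda,\delta)=\sum_{j<r}(\lambda_r-\lambda_j)$ and $l(w)=l(w')+m-1$, we get $a(w')\prod B(b_i)=a(w)$. ∎

The proof of Theorem 4.2 uses the following lemma twice.

**Lemma 4.5.** *Let $\square=\sum_a\varepsilon_a\,\partial^2/\partial x_a^2$ with constants $\varepsilon_a$. If $F$ is holomorphic, has no zeros, and satisfies $\square F=EF$, then for every $g\in\mathbb C$*
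$$
\square F^g=\big(g^2E+g(1-g)\,\square\log F\big)F^g .
$$

*Proof.* By the chain rule, $F^{-g}\square F^g=g\,\square\log F+g^2S$, where $S=\sum\varepsilon_a(\partial\log F/\partial x_a)^2$. Setting $g=1$ gives $S=E-\square\log F$. ∎

The coefficient $g(1-g)$ is the same for $g=k$ and $g=1-k$. Accordingly, put
$$
\nabla^2=\sum_i\partial_i^2,\qquad V=\nabla^2\log D,\qquad H=\nabla^2-k(1-k)V .
$$
We write $H_u$ for this operator in the $n+1$ variables $u$, and $H_v$ for its analogue in the $n$ variables $v$.

**Lemma 4.6.** $H(D^k\phi)=D^k\big(L+(\rho,\rho)\big)\phi$.

*Proof.* By Vandermonde's formula, $D=\sum_{\sigma\in S_{n+1}}\pm z^{\sigma\delta}$, so $\nabla^2D=(\delta,\delta)D$. Lemma 4.5 with $g=k$ gives $HD^k=(\rho,\rho)D^k$. The claim now follows from Leibniz's rule, because $L=\nabla^2+2k\sum_i(\partial_i\log D)\,\partial_i$. ∎

**Lemma 4.7.** $H_uK=(H_v+\lambda_1^2)K$.

*Proof.* Put $\square=\nabla_u^2-\nabla_v^2$. This operator annihilates every function of a single difference $u_i-v_j$. Write $K=F^{1-k}$, where
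$$
F=\Big(\frac{\prod z_i}{\prod t_i}\Big)^{c}\,C,\qquad c=\frac{\lambda_1}{1-k}.
$$
Introduce an extra variable $t_m$ and let $t_m\to\infty$ in Cauchy's product formula for $\det\big(t_j/(z_i-t_j)\big)_{i,j=1}^{n+1}$. This shows that $\pm C$ is the determinant whose $m$th column consists of ones and whose other entries are $1/(e^{u_i-v_j}-1)$.

Expand this determinant. Each resulting term of $F$ is $\pm e^{cu_r}$ times a product of $n$ functions of single differences $u_i-v_j$, and no variable occurs in two factors. Hence $\square F=c^2F$.

By the product form of $C$, the function $\log F$ is $\log D(u)+\log D(v)$ plus a linear function plus functions of single differences $u_i-v_j$. Hence $\square\log F=V(u)-V(v)$.

Lemma 4.5 with $g=1-k$ now gives
$$
\square K=\big(\lambda_1^2+k(1-k)(V(u)-V(v))\big)K,
$$
which is the claim. ∎

### 4.8. Proof of equation (2)

By Lemma 4.6, we must show that $H\psi_w=(\lambda,\lambda)\psi_w$. Since $\psi_w$ is holomorphic, its derivatives may be computed with $\operatorname{Re}u$ fixed. Then $v$ in (3) lies in the fixed real affine space $\operatorname{Re}v_i=\operatorname{Re}u_i$, on which $\psi'$ and $V(v)$ are smooth.

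Extend $K$ by zero outside the cube $0<\operatorname{Im}(v_i-u_i)<2\pi$. At the faces it vanishes to order $\operatorname{Re}k-1>2$. So the extension is $C^2$ in $(\operatorname{Im}u,\operatorname{Im}v)$ and has compact support in $v$. We may therefore differentiate under the integral and integrate by parts with no boundary terms. By Lemma 4.7 and induction,
$$
H_u\psi_w=\int\big((H_v+\lambda_1^2)K\big)\psi'\,dv=\int K\,(H_v+\lambda_1^2)\psi'\,dv=(\lambda_1^2+\dots+\lambda_{n+1}^2)\,\psi_w .\qquad∎
$$

### 4.9. End of the proof of Theorem 4.2

This is the usual uniqueness argument for Harish-Chandra series [7]. Let $\sum\lambda_i=0$ and $P\in\mathcal A$. By Theorem 4.1,
$$
\chi=\big(P-\gamma(P)(\lambda)\big)\phi_w=\sum_{\mu\in Q_+}c_\mu z^{w\lambda+\rho+\mu},
$$
and $c_0=0$ because $\gamma(P)$ is symmetric. Since $P$ commutes with $L$, the function $\chi$ also satisfies (2).

Modulo higher terms, $L$ multiplies $z^{\xi+\rho}$ by $(\xi,\xi)-(\rho,\rho)$. So a minimal $\mu$ with $c_\mu\ne0$ would satisfy
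$$
2(w\lambda,\mu)+(\mu,\mu)=0,\qquad\mu\neq0 .
$$
Thus $\chi=0$ for $\lambda$ outside countably many hyperplanes, and by continuity for all $\lambda$.

Under the last hypotheses of the theorem, every $a(w)$ is nonzero. The shift $u_i\mapsto u_i+2\pi\mathrm i$ multiplies $\phi_w$ by $e^{2\pi\mathrm i(\lambda_{w(i)}+\rho_i)}$, and different $w$ give different systems of multipliers. So the $(n+1)!$ solutions $\phi_w$ are linearly independent and form a basis. ∎

**Remark 4.10 (the value at $z=1$).** For generic parameters, let $F_w=\phi_w/a(w)$ be the normalized asymptotic solution. In [8, Theorem 6.8] the limit of $\phi_w$ is deduced from Opdam's formula [12, Theorem 6.3],
$$
\lim_{z\to1}F_w=\prod_{\alpha\in R_+}\frac{\Gamma(1+(w\lambda,\alpha))\,\Gamma(1-k-(\rho,\alpha))}{\Gamma(1-k+(w\lambda,\alpha))\,\Gamma(1-(\rho,\alpha))}.
$$
We do not reprove this formula, and it is not used above. It requires a restriction on $k$; for $n=1$ this is Gauss's condition $\operatorname{Re}k<\frac12$. Wherever it holds, the same deduction applies here. The factors containing $\rho$ telescope to $\prod_{j=1}^{n+1}\Gamma(1-jk)/\Gamma(1-k)$, so Theorem 4.1 and the reflection formula give
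$$
\lim_{z\to1}\phi_w=\big(2\mathrm i\,\Gamma(k)\big)^d e^{-2\pi\mathrm i(\lambda,\delta)}e^{-\pi\mathrm i(k-1)l(w)}\prod_{\alpha\in R_+}\sin\pi\big(k-(w\lambda,\alpha)\big)\prod_{j=1}^{n+1}\frac{\Gamma(k)\sin\pi k}{\Gamma(jk)\sin\pi jk},
$$
in agreement with [8].
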